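\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hb}{\widehat\beta_n}

\title{The Bayesian model selection principle under arbitrary misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized BIC of Lv and Liu rests on an expansion of the log-marginal likelihood that needs a concave quasi-log-likelihood, a unique best working model and a nondegenerate Hessian. Singular learning theory replaces these requirements by a variance inequality, which can fail under misspecification. We show that none of them is needed for analytic working models of fixed dimension. The log-marginal likelihood equals the maximum quasi-log-likelihood minus $\lambda\log n-(m-1)\log\log n$, plus a term that converges in distribution. The rational number $\lambda$ and the integer $m$ are random and take finitely many values. We give sharp bounds on $\lambda$ and characterize when it has the BIC value. The expansion holds for random designs and for all deterministic designs with a generic limit, and the last restriction cannot be dropped.
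\end{abstract}

\section{Introduction}

Suppose that responses $y_1,\dots,y_n$ are observed with covariates $x_1,\dots,x_n$, and that several parametric working models are to be compared. The Bayesian principle ranks them by marginal likelihood. For a correct and regular model with $d$ parameters, Schwarz (1978) showed that the log-marginal likelihood is the maximum log-likelihood minus $(d/2)\log n$, up to a bounded term. This is the basis of BIC.

Lv and Liu (2014) asked what remains of this expansion when the model is wrong. Their Theorem 1 answers the question for generalized linear models (GLMs) with canonical link, and leads to their generalized BIC. It was extended to growing dimension by Demirkaya et al.\ (2018). Eguchi and Masuda (2018) treated locally asymptotically quadratic quasi-likelihoods, and Katsevich and Katsevich (2026) obtained Laplace expansions in very high dimension. These results all require a nondegenerate Hessian at the optimum. With a non-canonical link, misspecification alone can destroy this property, even for one parameter.

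Degenerate Hessians are the subject of singular learning theory (Watanabe, 2009; Drton and Plummer, 2017). That theory requires the variance of the log-likelihood ratio to be bounded by a multiple of its mean, and recent treatments of misspecified models retain a condition of this kind (Jin, 2026). Watanabe (2010) analysed an example in which it fails and left the general case open. Nagayasu and Watanabe (2020) allowed finitely many best distributions, with the condition holding near each, and found that the coefficient of $\log n$ then depends on which of them the sample favours. Their work is the closest to ours.

In this paper we expand the log-marginal likelihood to accuracy $o_P(1)$ without concavity, identifiability, a rank condition or a variance inequality. The best working models may form a continuum, they may lie on the boundary, and the prior density may have zeros and poles there. The noise now determines which singularities matter, so resolving the singularities of the Kullback--Leibler (KL) divergence is not enough. Our main technical result is that, near almost every point of the infinite-dimensional space of noise functions, the singularities can be resolved simultaneously.

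Section 2 sets up the problem and Section 3 presents the expansions. Section 4 contains the conditions and the underlying result on Laplace integrals. Examples are given in Section 5 and limitations are discussed in Section 6. The proofs are in the Appendix.

\section{Model misspecification and the Bayesian principle}

\subsection{Quasi-maximum likelihood estimation}

Fix a working model with parameter $\beta\in\R^d$ and quasi-log-likelihood $\ell_n(\beta)=\sum_i\ell(y_i,x_i,\beta)$. The leading case is
\begin{equation}\label{glm}
\ell(y,x,\beta)=y\,\theta(x,\beta)-b\{\theta(x,\beta)\},
\end{equation}
up to a term free of $\beta$. Lv and Liu (2014) take $\theta=x^T\beta$. Other choices give non-canonical links and nonlinear predictors. We separate drift from noise by writing
\begin{equation}\label{dec}
-\ell_n(\beta)=C_n+nL(\beta)+n^{1/2}\xi_n(\beta),
\end{equation}
where $C_n$ is free of $\beta$. For independent and identically distributed (i.i.d.) pairs $(y_i,x_i)$, the function $L=-E\ell$ is the KL divergence up to a constant, and $\xi_n$ is a centred empirical process with a Gaussian limit $\xi$.

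The prior has density $\varphi$ on an open set $\Theta$ with compact closure $W$. Let $\hb$ be any maximizer of $\ell_n$ over $W$, and put
\[
L_0=\min_WL,\qquad W_0=\{\beta\in W:L(\beta)=L_0\},\qquad A(\beta)=\nabla^2L(\beta),\qquad B(\beta)=\mathrm{cov}\{\nabla\xi(\beta)\}.
\]

\subsection{Log-marginal likelihood}

If the model has prior probability $\alpha$, the Bayesian principle scores it by
\[
S=\log\Big[\alpha\int\exp\{\ell_n(\beta)\}\varphi(\beta)\,d\beta\Big].
\]
When $W_0=\{\beta_0\}$ and $A,B$ are nonsingular at $\beta_0$, the expansion of Lv and Liu reads
\begin{equation}\label{LL}
S=\ell_n(\hb)-\tfrac d2\log n+\tfrac12\log|A^{-1}B|+\log\alpha+\tfrac d2\log(2\pi)+\log c_n+o_P(1).
\end{equation}
Here $c_n$ lies between the bounds on the prior density of $B^{1/2}\beta$. (This standardization is needed for the Jacobian; see Condition 4 of Demirkaya et al., 2018.) Watanabe's expansion assumes instead that
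\begin{equation}\label{var}
\mathrm{var}\{\ell(Y,x,\beta)-\ell(Y,x,\beta_0)\}\le C\{L(\beta)-L_0\}\qquad(\beta\in W,\ \beta_0\in W_0).
\end{equation}
Its coefficient of $\log n$ is a constant, the real log canonical threshold of $L-L_0$.

\section{Asymptotic expansions under arbitrary misspecification}

\subsection{The general expansion}

Let $\E$ be the support of $\xi$, a closed linear space of analytic functions.

\begin{theorem}\label{t1}
Assume Conditions \ref{c1} and \ref{c2} in Section 4.1. There are an open set $\Omega\subset\E$ with $P(\xi\in\Omega)=1$, locally constant functions $\lambda:\Omega\to\mathbb Q\cap[0,\infty)$ and $m:\Omega\to\{1,\dots,d+1\}$, and a continuous function $R:\Omega\to\R$ with the following properties.
\begin{itemize}
\item[a)] We have
\begin{equation}\label{main}
S=\ell_n(\hb)-\lambda(\xi_n)\log n+\{m(\xi_n)-1\}\log\log n+\log\alpha+R(\xi_n)+o_P(1),
\end{equation}
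and $(\lambda,m,R)(\xi_n)$ converges in distribution to $(\lambda,m,R)(\xi)$.
\item[b)] The pair $(\lambda,m)$ takes only finitely many values.
\item[c)] There are analytic functions $U_r$ on $\Omega$, $r\in\mathbb Q\cap[0,1/2)$, locally only finitely many of them nonzero, such that
\[
\ell_n(\hb)=-C_n-nL_0-n^{1/2}\min_{W_0}\xi_n+\sum_rU_r(\xi_n)\,n^r+o_P(1).
\]
\end{itemize}
\end{theorem}

The functions may be defined arbitrarily off $\Omega$, since $P(\xi_n\in\Omega)\to1$. Parts a) and c) together account for every term of $S$ that does not vanish. All positive powers of $n$ are contained in the maximum quasi-log-likelihood, so the penalty is always logarithmic.

\subsection{The coefficient of $\log n$}

For $\zeta\in\E$, let $W_\zeta$ be the set of minimizers of $\zeta$ over $W_0$. These are the best working models that the noise $\zeta$ favours.

\begin{theorem}\label{t2}
Assume Conditions \ref{c1} and \ref{c2}, and let $\zeta\in\Omega$.
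\begin{itemize}
\item[a)] If $\varphi$ is bounded and $B$ has rank at least $r$ on $W_0$, then $\lambda(\zeta)\ge r/4$.
\item[b)] If $W_\zeta\subset\Theta$, then $\lambda(\zeta)\le d/2$. Equality holds if and only if $A$ is nonsingular at every point of $W_\zeta$, and then $m(\zeta)=1$.
\item[c)] If $W_0=\{\beta_0\}\subset\Theta$ and $A,B$ are nonsingular at $\beta_0$, then \eqref{main} is \eqref{LL} with $c_n=\varphi(\beta_0)|B|^{-1/2}$.
\end{itemize}
\end{theorem}

Thus, for a bounded prior density, interior optima and a nonsingular score covariance, the penalty lies between one half of the BIC penalty and all of it. Both ends are attained. By part b), nondegeneracy of the Hessian is necessary, as well as sufficient, for the coefficient $d/2$ in \eqref{LL}.

\subsection{Deterministic designs}

Consider \eqref{glm} with fixed covariates in a compact set $\mathcal X$, with empirical distribution $Q_n$ and $EY_i=\mu(x_i)$. For a probability measure $Q$ on $\mathcal X$ put
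\[
L_x=b\{\theta(x,\cdot)\}-\mu(x)\theta(x,\cdot),\qquad L_Q=\int L_x\,dQ(x).
\]
Then \eqref{dec} holds with $L_{Q_n}$ in place of $L$ and $\xi_n=-n^{-1/2}\sum_i\{Y_i-\mu(x_i)\}\theta(x_i,\cdot)$. Call $Q$ \emph{stable} if it has full support and \eqref{main} holds for every design with $Q_n\to Q$ weakly, however slowly. Here $\lambda,m,R$ are the functions that Theorem \ref{t1} attaches to $L=L_Q$.

\begin{theorem}\label{t3}
Assume Conditions \ref{c2} and \ref{c3}, and let $Q$ denote a measure of full support.
\begin{itemize}
\item[a)] The stable measures form a residual set in the weak topology. If $\mathcal X$ is finite, Lebesgue almost every $Q$ is stable.
\item[b)] If $L_Q$ has a unique minimizer, lying in $\Theta$ and with nonsingular Hessian, then $Q$ is stable.
\item[c)] If $Q_n\to Q$ and $\sup_W|L_{Q_n}-L_Q|=O(1/n)$, then \eqref{main} holds with remainder $O_P(1)$, whether or not $Q$ is stable.
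\end{itemize}
\end{theorem}

Part b) is the regular case treated by Lv and Liu. Section 5.2 exhibits a measure of full support that is not stable.

\section{Technical conditions and results}

\subsection{Technical conditions}

Let $\mathcal D\subset\mathbb C^d$ be bounded and open, and put $D=\mathcal D\cap\R^d$. Let $\mathcal H$ be the separable real Hilbert space of square integrable holomorphic functions on $\mathcal D$ that are real on $D$. Convergence in $\mathcal H$ implies locally uniform convergence of all derivatives.

\begin{condition}\label{c1}
In \eqref{dec}, $L\in\mathcal H$ and $\xi_n$ converges in distribution in $\mathcal H$ to a centred Gaussian element $\xi$. Almost surely, $\xi_n$ lies in the support $\E$ of $\xi$.
\end{condition}

\begin{condition}\label{c2}
The set $\Theta=\{\beta\in D:g_1(\beta)>0,\dots,g_s(\beta)>0\}$ has compact closure $W\subset D$, where the $g_j$ are analytic on $D$. On $\Theta$ the prior density is $\varphi=\varphi_0\prod_jg_j^{\gamma_j}$, with $\gamma_j\in\mathbb Q$ and $\varphi_0$ continuous and positive on $W$.
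\end{condition}

\begin{condition}\label{c3}
The maps $x\mapsto\theta(x,\cdot)$ and $x\mapsto b\{\theta(x,\cdot)\}$ are continuous from the compact metric space $\mathcal X$ to $\mathcal H$. The $Y_i$ are independent, with bounded third absolute moments, means $\mu(x_i)$ and variances $v(x_i)$, where $\mu$ and $v>0$ are continuous.
\end{condition}

For i.i.d.\ data, Condition \ref{c1} holds as soon as $E\|\ell(Y,x,\cdot)\|_{\mathcal H}^2<\infty$. Indeed, the central limit theorem holds in Hilbert space, and a centred summand is almost surely orthogonal to the kernel of its covariance operator. This covers every GLM with an analytic link, bounded covariates and $EY^2<\infty$, provided that $\theta$ stays in the interior of the natural parameter space. No relation between the true distribution and the model is imposed.

Condition \ref{c2} allows Dirichlet and moment priors. Prior mass outside $W$ does not affect \eqref{main} if, for some $\delta>0$ and with probability tending to one, $\ell_n\le\ell_n(\hb)-\delta n$ there. For concave $\ell_n$ this holds when $W$ is a ball containing $W_0$ in its interior.

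\subsection{Generic uniformity of Laplace integrals}

Let $\Z$ be a separable real Hilbert space. Call a subset \emph{thin} if it is covered by countably many sets $\{\zeta\in V:h(\zeta)=0\}$, with $V$ open and connected and $h\not\equiv0$ analytic on $V$. For $f$ analytic on $\Z\times\R\times D$ and $t>0$, put
\[
M(\zeta,t)=\min_{W}f(\zeta,t,\cdot),\qquad I(\zeta,t)=\int\exp\big[-t^{-2}\{f(\zeta,t,\beta)-M(\zeta,t)\}\big]\varphi(\beta)\,d\beta .
\]

\begin{proposition}\label{p1}
Assume Condition \ref{c2}. There is an open set $\Omega\subset\Z$ with thin complement, each point of which has a neighbourhood $N$ with the following properties. For some integers $q\ge1$ and $1\le m\le d+1$, a rational $\lambda\ge0$, analytic functions $p_j$ and a continuous function $R$ on $N$:
\begin{itemize}
\item[a)] $M(\zeta,t)=\sum_{j=0}^{2q}p_j(\zeta)t^{j/q}+o(t^2)$ as $t\to0$, uniformly on $N$;
\item[b)] $\log I(\zeta',t)-2\lambda\log t-(m-1)\log\log t^{-2}\to R(\zeta)$ as $(\zeta',t)\to(\zeta,0)$, for every $\zeta\in N$;
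\item[c)] for every $\zeta\in N$ and all large $C$, the set $\{\beta:f-M\le Ct^2\}$ has prior mass $t^{2\lambda+o(1)}$.
\end{itemize}
\end{proposition}

For one fixed $\zeta$, asymptotics of this type belong to classical subanalytic geometry. The point here is local uniformity in an infinite-dimensional parameter, which allows the central limit theorem to be applied. The proof gives $\lambda$ and $m$ through formula \eqref{kappa}.

\section{Examples}

\subsection{Normal regression with log link}

Let the working model be $Y\sim N(e^{\beta x},1)$, with $x=\pm1$ equally likely. Let the true response be independent of $x$, with mean 2 and variance 1. Up to a constant, $L(\beta)=(\cosh\beta-1)^2\sim\beta^4/4$, while $B(0)=2$. So the best model is unique and \eqref{var} fails, as in the example of Watanabe (2010). Take $\varphi$ continuous and positive on $W$, and write $z=\zeta'(0)\ne0$ and $t=n^{-1/2}$.

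First let $\Theta=(-1,1)$. The substitution $\beta=t^{1/3}s$ turns $t^{-2}(L+t\zeta)$ into a constant plus $t^{-2/3}\{s^4/4+zs+o(1)\}$, with derivatives. Laplace's method gives
\[
\lambda=\tfrac13,\qquad m=1,\qquad R(\zeta)=\log\varphi(0)+\tfrac12\log(2\pi/3)-\tfrac13\log|z| .
\]
The coefficient is neither the BIC value $1/2$ nor the real log canonical threshold $1/4$.

Now let $\Theta=(0,1)$. Nothing changes if $z<0$. If $z>0$, the minimum is at 0 and $I\sim\varphi(0)t/z$. Hence $\lambda(\xi)$ equals $1/3$ or $1/2$, each with probability one half, although the best model is unique.

\subsection{An unstable design}

Keep $\Theta=(-1,1)$ and let the responses be normal, but fix the design, with a fraction $(1+\epsilon_n)/2$ of the points at $x=1$. This adds $\epsilon_n\{-\beta+O(\beta^3)\}$ to $L$. If $\epsilon_n\sim n^{-a}$ with $0<a<1/2$, the substitution $\beta=\epsilon_n^{1/3}s$ gives
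\[
S=\ell_n(\hb)-(1/2-a/3)\log n+O_P(1).
\]
The coefficient can be any real number in $(1/3,1/2)$, and it oscillates if $a$ varies with $n$. The exceptional set in Theorem \ref{t3}a) therefore cannot be removed.

\subsection{Harmonic regression}

Let the working model be $Y\sim N\{\sum_j\cos(x_j-\beta_j),1\}$, with $x$ and the prior both uniform on $(-\pi,\pi)^d$. Let the true response be standard normal and independent of $x$. Then $L$ is constant and $B\succeq I_d/2$, so $\lambda\ge d/4$. Each $\zeta\in\E$ is periodic, so its gradient vanishes at a minimizer and $I\ge ct^{d/2}$. Hence $\lambda=d/4$, and Theorem \ref{t2}a) is sharp.

\section{Discussions}

For analytic models, the form of the Schwarz expansion survives any misspecification, but its coefficients become random. They depend on the true distribution, so \eqref{main} is not by itself a computable criterion.

We have kept $d$ fixed, and Theorem \ref{t3} does not cover the unbounded designs or the twice differentiable $b$ that Lv and Liu allow in the regular case. Without nondegeneracy, Section 5.2 shows that some condition on the design is necessary. Nor can analyticity be weakened to smoothness. For the working model $N(e^{-1/\beta^2},1)$, standard normal data and a uniform prior on $(-1,1)$, the difference $S-\ell_n(\hb)$ is $-\frac12\log\log n+O_P(1)$, which is not of the form \eqref{main}.

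\appendix
\section{Proofs}

\subsection{Preliminaries}

We use the composition, identity and implicit function theorems for analytic maps of Banach spaces (Whittlesey, 1965; Bochnak and Siciak, 1971). By Cauchy's estimates, $(\zeta,\beta)\mapsto\zeta(\beta)$ is analytic on $\mathcal H\times D$. The word \emph{definable} means globally subanalytic, and is used only in finite dimensions. We quote four results.
\begin{itemize}
\item[(S1)] Definable sets are closed under first-order definitions. They admit definable choice and $C^2$ cell decomposition, and satisfy the fibre dimension formula. A bounded definable curve has a Puiseux expansion at an endpoint. Each point in the closure of a definable set is the endpoint of an analytic arc in that set (van den Dries and Miller, 1996).
\item[(S2)] The ring of germs of analytic functions along a compact semianalytic set is Noetherian (Frisch, 1967).
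\item[(S3)] The integral of a definable family of integrable functions is a polynomial in positive definable functions of the parameter and their logarithms (Comte et al., 2000; Cluckers and Miller, 2011).
\item[(S4)] Let finitely many $h_i>0$ be definable on $V\times(0,1)$, with $V$ open. There are an integer $q$ and finitely many connected open sets $V'$ with dense union in $V$ such that, near each $V'\times\{0\}$, we have $h_i(y,u^q)=u^{n_i}\upsilon_i(y,u)$ with $n_i\in\mathbb Z$ and $\upsilon_i$ analytic and positive. This is the preparation theorem of Lion and Rolin (1997) on the cells adjacent to $t=0$.
\end{itemize}

\begin{lemma}\label{l1}
A thin set is null for every centred Gaussian measure $\gamma$ with support $\Z$.
\end{lemma}

\begin{proof}
Choose a sequence $v_j$ in the Cameron--Martin space that is dense in $\Z$. Let $h\not\equiv0$ be analytic on a connected open set. At each of its zeros some Taylor term is a nonzero continuous polynomial, so $\partial_{v_j}^lh\ne0$ there for some $j,l$. For fixed $j$, the set $Z_j$ of such zeros is Borel and meets each line parallel to $v_j$ in a countable set. By Fubini's theorem, $\gamma(Z_j+sv_j)=0$ for almost all $s$. Quasi-invariance gives $\gamma(Z_j)=0$.
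\end{proof}

\subsection{Lifting the real numbers}

The next lemma lets every real number move analytically with $\zeta$, in a way that preserves all relations among the Taylor coefficients of given functions. The construction adapts Cohen's coefficient fields and the closure operator of Wilkie (2008).

\begin{lemma}\label{l2}
Let finitely many analytic functions be given, each on an open subset of some $\Z\times\R^k$. For every $\zeta_0$ outside a thin set there is a unital ring homomorphism $a\mapsto a^\sharp$, from $\R$ to the germs of analytic functions at $\zeta_0$, such that $a^\sharp(\zeta_0)=a$ and
\begin{equation}\label{lift}
h(\zeta_0,a)^\sharp=h\{\cdot,a^\sharp(\cdot)\}.
\end{equation}
Here $h$ is any partial derivative, in the real variables, of a given function, and $(\zeta_0,a)$ is any point of its domain.
\end{lemma}

\begin{proof}
Enlarge the given functions to a countable family $\mathcal F$ of analytic functions on open subsets of the spaces $\Z\times\R^k$, $k\ge0$, such that:
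\begin{itemize}
\item[(i)] $\mathcal F$ contains the polynomials in $x$ with rational coefficients;
\item[(ii)] $\mathcal F$ is closed under $\partial/\partial x_j$, addition of dummy variables and substitutions $h\{\zeta,h_1(\zeta,x),\dots,h_l(\zeta,x)\}$;
\item[(iii)] at each point where $h\in\mathcal F$ has $h=0\ne\partial h/\partial x_k$, the implicit function $x_k$ is locally a member of $\mathcal F$.
\end{itemize}
This is possible by iteration, because countably many graphs cover the points in (iii), by the Lindel\"of property. Outside a thin set, $\zeta_0$ has the property that every member of $\mathcal F$ with $k=0$ that vanishes at $\zeta_0$ vanishes near $\zeta_0$. Fix such a point.

Call $\mathcal B\subset\R$ \emph{free} if, for every tuple $y$ of distinct elements of $\mathcal B$, every $h\in\mathcal F$ with $h(\zeta_0,y)=0$ vanishes near $(\zeta_0,y)$. The empty set is free. By Zorn's lemma there is a maximal free set $\mathcal B$.

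We claim that each $a\in\R$ equals $h(\zeta_0,y)$ for some $h\in\mathcal F$ and some such tuple $y$. Let $a\notin\mathcal B$. By maximality, some $G\in\mathcal F$ vanishes at a point $(\zeta_0,y,a)$ but not identically near it. Suppose that $G(\zeta_0,y,\cdot)$ vanished near $a$. For rational $w$ near $a$, freeness and the identity theorem would make $G(\cdot,\cdot,w)$ vanish on a fixed ball about $(\zeta_0,y)$. By continuity $G$ would vanish near $(\zeta_0,y,a)$, which is false. So $a$ is a zero of finite order $l$ of $G(\zeta_0,y,\cdot)$, and (iii) applied to $\partial_w^{l-1}G$ proves the claim.

Define $a^\sharp$ as the germ of $h(\cdot,y)$. Two representations of $a$ give the same germ, by freeness applied to their difference. By (ii), \eqref{lift} holds for all $h\in\mathcal F$. Applying it to $x_1+x_2$ and $x_1x_2$ shows that $\sharp$ is a homomorphism.
\end{proof}

\subsection{Simultaneous resolution}

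Fix $\zeta_0$ and $\sharp$. Let $\A_k$ be the ring of analytic germs $h(\zeta,x)$ at $(\zeta_0,0)\in\Z\times\R^k$ whose Taylor coefficients in $x$ all lie in the field $\R^\sharp$. These rings are closed under $x$-derivatives, substitution of germs vanishing at the origin, and implicit functions. They are also closed under division by a unit, and by a coordinate when the quotient is analytic. In each case the new coefficients are rational functions over $\mathbb Q$ of the old ones.

A germ is \emph{normal} if it is a monomial in $x$ times a unit. A coefficient of $h\in\A_k$ that vanishes at $\zeta_0$ is the zero germ, so it vanishes on any ball where $h$ is analytic. Hence $h$ is zero, or normal, if and only if $h(\zeta_0,\cdot)$ is. In particular, the factors of a normal germ are normal.

A \emph{chart} is a map $\sigma\in\A_k^k$ with $\sigma(\zeta,0)=0$. Write $J_\sigma$ for its Jacobian in $x$, and $\sigma^*h=(h\circ\sigma)J_\sigma$. A family of charts is a \emph{cover} if the following holds for any choice of sufficiently small neighbourhoods $U_\sigma$ of 0. There are a finite subfamily, neighbourhoods $N$ of $\zeta_0$ and $U$ of 0, and continuous weights $\chi_\sigma(\zeta,x)\ge0$, supported for $x$ in a compact subset of $U_\sigma$ and with $\chi_\sigma(\zeta_0,0)>0$, such that
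\begin{equation}\label{cov}
\int\psi\,dx=\sum_\sigma\int(\psi\circ\sigma)\,|J_\sigma|\,\chi_\sigma\,dx
\end{equation}
for all $\zeta\in N$ and all Borel $\psi\ge0$ vanishing outside $U$.

If each chart $\sigma$ of a cover is followed by its own cover $\{\tau\}$, the maps $\sigma\circ\tau$ form a cover. To see this, apply the definition first to the inner covers and then to the outer one, and use the weights $(\chi_\sigma\circ\tau)\chi_\tau$. A cover remains one when a variable is adjoined. We use three basic covers:
\begin{itemize}
\item[1.] a single chart with $J_\sigma(\zeta_0,0)\ne0$;
\item[2.] the pair $x_i\mapsto\pm x_i^l$, with weights $1/2$ near 0;
\item[3.] the charts $\sigma_c:x_k\mapsto x_i(c^\sharp+x_k)$ for $c\in\R$, together with $\sigma_\infty:x_i\mapsto x_ix_k$, where $i<k$.
\end{itemize}
For the third, let $U_{\sigma_c}$ contain a cube of half-width $\epsilon_c$. By compactness there is a finite partition of unity $(\chi_c)$ in the slope $w=x_k/x_i\in\R\cup\{\infty\}$, with $\chi_c(c)>0$ and $\chi_c$ supported in $|w-c|<\epsilon_c/3$ (in $|1/w|<\epsilon_\infty/3$ for $c=\infty$). Choose $N$ so that $|c^\sharp-c|<\epsilon_c/3$ for the finitely many real $c$ used. Pull back the $\chi_c$ and multiply by cut-offs in the other coordinates. This gives \eqref{cov}.

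\begin{lemma}\label{l3}
For every nonzero $H\in\A_k$ there is a cover such that every $\sigma^*H$ is normal.
\end{lemma}

\begin{proof}
We carry out in $\A_k$ the algorithm of Bierstone and Milman (1988, Theorem 4.4), in the form used by Rolin et al.\ (2003). We use induction on $k$, the case $k=1$ being trivial. Write $x=(x',x_k)$. After a rational linear change, $H(\zeta_0,0,x_k)\not\equiv0$. It therefore suffices to treat $H=\rho(x')h(x)$ with $\rho\ne0$, by induction on the finite order $l$ of $h(\zeta_0,0,x_k)$. Charts in $x'$ preserve this form and $l$, their Jacobians being absorbed in $\rho$. If $l=0$, apply the induction hypothesis on $k$ to $\rho$.

Let $l\ge1$. Translate $x_k$ by the solution of $\partial_k^{l-1}h=0$. Then
\begin{equation}\label{prep}
h=\upsilon\,x_k^l+\sum_{j=2}^lh_j(x')\,x_k^{l-j},
\end{equation}
with $\upsilon$ a unit. By the induction on $k$, make normal the product of $\rho$, the nonzero $h_j$ and the nonzero differences $h_i^{l!/i}-h_j^{l!/j}$. If all $h_j$ vanish, we are done. Otherwise substitute $x_i\mapsto\pm x_i^{l!}$ for $i<k$. Each nonzero $h_j$ is now $x'^{\,j\nu_j}$ times a unit, with $\nu_j$ an integer vector. The $\nu_j$ are totally ordered coordinatewise, because two normal germs whose difference is zero or normal have comparable exponents (Bierstone and Milman, 1988, Lemma 4.7). Let $\nu$ be the smallest. We use a further induction on the sum of its entries.

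If $\nu=0$, the order of $h$ is less than $l$. Otherwise choose $i$ with $\nu^{(i)}\ge1$, where $\nu^{(i)}$ is the $i$th entry, and apply the third cover. In the chart $\sigma_\infty$ the germ $h$ becomes $x_k^l$ times a unit, so $\sigma_\infty^*H$ is normal. In the chart $\sigma_c$ we get $\sigma_c^*H=x_i^{l+1}\rho\,\tilde h$, where
\[
\tilde h=(\upsilon\circ\sigma_c)(c^\sharp+x_k)^l+\sum_{j=2}^lx_i^{-j}h_j(x')(c^\sharp+x_k)^{l-j}.
\]
If $c\ne0$, then $\partial_k^{l-1}\tilde h(\zeta_0,0)=l!\,\upsilon(\zeta_0,0)c\ne0$, so the order drops. If $c=0$, then $\tilde h$ has the form \eqref{prep} with the $i$th entry of every $\nu_j$ lowered by one, and $x_i^{l+1}\rho$ is normal. This completes the inductions.
\end{proof}

The following computation is standard (Watanabe, 2009, Chapter 4). We include it for the uniformity. Write $x^{c-1}=\prod_jx_j^{c_j-1}$.

\begin{lemma}\label{l4}
Let $0\ne a\in\mathbb Z_{\ge0}^k$ and $c\in(0,\infty)^k$. Let $\kappa=\min_{a_j>0}c_j/a_j$ be attained on the index set $J$, of size $m$, and let primes denote the other coordinates. For $w$ continuous on $[0,1]^k$, the image of $w(x)x^{c-1}dx$ under $u=x^a$ has a continuous density $D_w$ on $(0,1)$. As $u\to0$ and $\tilde w\to w$ uniformly,
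\[
\frac{D_{\tilde w}(u)}{u^{\kappa-1}|\log u|^{m-1}}\to\frac1{(m-1)!\prod_Ja_j}\int w(0_J,x')\,x'^{\,c'-\kappa a'-1}dx'.
\]
\end{lemma}

\begin{proof}
For $j\in J$ put $x_j=\exp(-T\omega_j/a_j)$, with $T>0$ and $\omega$ in the unit simplex. Then $T=\log(x'^{\,a'}/u)$. With $d\omega$ the uniform probability on the simplex,
\[
D_w(u)=\frac{u^{\kappa-1}}{(m-1)!\prod_Ja_j}\iint_{T>0}T^{m-1}w(x)\,x'^{\,c'-\kappa a'-1}\,d\omega\,dx'.
\]
Here $T\le|\log u|$, $T/|\log u|\to1$, and $c'-\kappa a'$ has positive entries. Both assertions follow by dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

Apply Lemma \ref{l2} to $f,g_1,\dots,g_s$, and fix $\zeta_0$ outside the thin set. We find a neighbourhood $N$ of $\zeta_0$ as required, shrinking it finitely often, and let $\Omega$ be the union of these neighbourhoods. The quantities $\lambda,m,R$ and the coefficients of the powers of $t$ are determined by $I$ and $M$, so they agree on overlaps.

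\emph{Step 1: an upper bound for $M$.} The set
\[
\{(t,\beta)\in(0,1)\times\Theta:f(\zeta_0,t,\beta)<M(\zeta_0,t)+t^3\}
\]
is bounded and definable, and its closure meets $t=0$. By (S1) and a change of parameter, it contains an analytic arc $(u^q,\beta(u))$ for small $u>0$. Replace $\beta(u)$ by a Taylor polynomial of high degree. We still have $\beta(u)\in\Theta$, and $f\{\zeta_0,u^q,\beta(u)\}=M(\zeta_0,u^q)+O(u^{3q})$.

Let $\beta^\sharp(\zeta,u)$ be the polynomial with lifted coefficients. By \eqref{lift}, $g_j(\beta^\sharp)$ and $f(\zeta,u^q,\beta^\sharp)$ belong to $\A_1$. Each $g_j(\beta^\sharp)$ is a power of $u$ times a positive unit. So $\beta^\sharp\in\Theta$ for small $u>0$, uniformly on $N$. Let $p(\zeta,u)=\sum_{j\le2q}p_j(\zeta)u^j$ be the Taylor polynomial of $f(\zeta,u^q,\beta^\sharp)$. Then, uniformly on $N$,
\begin{equation}\label{up}
M(\zeta,u^q)\le p(\zeta,u)+O(u^{2q+1}).
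\end{equation}
Put
\[
F_0=f(\zeta,u^q,\beta)-p(\zeta,u)+C_0u^{2q+1},\qquad F=F_0+u^{2q}.
\]
For a large integer $C_0$ and some $\epsilon>0$, we have $F_0>0$ on $(0,\epsilon)\times W$ when $\zeta=\zeta_0$.

\emph{Step 2: charts.} Let $k=d+1$ and $\beta_*\in W$. In the coordinates $(u,\beta-\beta_*^\sharp)$, the germs $u,g_j,F_0,F$ belong to $\A_k$, by \eqref{lift}. They are nonzero, because at $\zeta_0$ they are positive on $(0,\epsilon)\times\Theta$. Apply Lemma \ref{l3} to their product. In each chart all of them, and the Jacobian, are normal. In particular $u=x^a\upsilon$ with $a\ne0$. Replacing one $x_j$ with $a_j>0$ by $x_j|\upsilon|^{1/a_j}$, we may assume that $u=\pm x^a$.

Take for $U_\sigma$ a cube inside $(-1,1)^k$ on which all the units are bounded away from 0 and $\infty$, and whose image lies in $\{|u|<\epsilon\}\times D$. Combine the resulting formulas \eqref{cov} by a finite partition of unity on $W$, whose member attached to $\beta_*$ is positive at $\beta_*$. Split each cube into orthants. On an orthant, the signs of $u,g_j,F_0$ are constant and do not depend on $\zeta\in N$. Keep the orthants on which $u$ and all $g_j$ are positive, and reflect them to the positive orthant.

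We obtain $u_0>0$ and finitely many maps $\sigma$ into $(0,\epsilon)\times\Theta$ such that, for $\zeta\in N$ and Borel $\psi\ge0$ vanishing outside $(0,u_0)\times\Theta$,
\begin{equation}\label{int}
\iint\psi\,\varphi\,d\beta\,du=\sum_\sigma\int_{(0,1)^k}\psi\{\sigma(\zeta,x)\}\,w_\sigma(\zeta,x)\,x^{c-1}dx .
\end{equation}
Here $w_\sigma\ge0$ is continuous on $N\times[0,1]^k$ and supported in the cube, and $w_\sigma(\zeta,0)>0$. The exponents $a$ and $c\in\mathbb Q^k$ depend on $\sigma$ but not on $\zeta$. All $c_j$ are positive, because $\varphi$ is integrable.

\emph{Step 3: part a).} On each retained orthant, $F_0$ is positive at $\zeta_0$, and hence for all $\zeta\in N$. Taking for $\psi$ the indicator of $F_0\le0$ in \eqref{int} shows that $F_0>0$ almost everywhere on $(0,u_0)\times\Theta$. By continuity, $F_0\ge0$ on $(0,u_0)\times W$. Together with \eqref{up}, this proves a). It also gives, uniformly,
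\begin{equation}\label{FM}
t^{-2}(f-M)=u^{-2q}F-1+O(u),\qquad t=u^q .
\end{equation}

\emph{Step 4: parts b) and c).} In each chart $u^{2q}/F=x^e\upsilon$, with $e\in\mathbb Z^k$ and $\upsilon$ a positive unit. This ratio is at most 1, so $e\ge0$. Some chart has an index with $a_j>0=e_j$. Otherwise, for some $\delta>0$, \eqref{int} and continuity would give $u^{2q}/F\le Cu^\delta$ throughout $(0,u_0)\times W$. This contradicts $\min_Wu^{-2q}F\to1$. Define
\begin{equation}\label{kappa}
\kappa=\min_\sigma\ \min_{j:\,a_j>0=e_j}\frac{c_j}{a_j},\qquad\lambda=\frac{\kappa-1}{2q},
\end{equation}
and let $m$ be the largest number of such indices attaining $\kappa$ in a single chart.

Choose an integer $K$ larger than every $\kappa a_j$. The function
\[
w=w_\sigma\exp\{-1/(x^e\upsilon)\}\prod_{j:\,e_j>0}x_j^{-K}
\]
extends continuously to $N\times[0,1]^k$. Apply Lemma \ref{l4} to $w$, with $c_j$ replaced by $c_j+K$ when $e_j>0$. The modified indices have ratio larger than $\kappa$. By \eqref{int}, the continuous function $\int\exp(-u^{-2q}F)\varphi\,d\beta$ of $u$ is the sum of the resulting densities. So, as $(\zeta',u)\to(\zeta,0)$,
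\[
\int\exp\{-u^{-2q}F(\zeta',u,\beta)\}\varphi\,d\beta=u^{\kappa-1}|\log u|^{m-1}\{C(\zeta)+o(1)\},
\]
with $C(\cdot)$ continuous. It is positive, because in a chart attaining $\kappa$ and $m$ we have $w(\zeta,0_J,x')>0$ for small $x'$ with positive entries. With \eqref{FM} this proves b), and $I\le1$ gives $\lambda\ge0$.

The mass in c) is at most $\exp(C)\,I$. For the lower bound, repeat the last argument with $(u^{2q}/F-1/C)_+$ in place of $\exp(-u^{-2q}F)$. This function is at most the indicator of $F\le Cu^{2q}$. Since $e_j=0$ for $j\in J$, the limiting constant is positive for large $C$. \qed

\subsection{Proof of Theorem \ref{t1}a) and c)}

Apply Proposition \ref{p1} with $\Z=\E$ and $f=L+t\zeta$. By Lemma \ref{l1}, $P(\xi\in\Omega)=1$. With $t=n^{-1/2}$,
\[
S=\ell_n(\hb)+\log\alpha+\log I(\xi_n,t),\qquad \ell_n(\hb)=-C_n-nM(\xi_n,t).
\]
By Skorokhod's representation we may assume that $\xi_n\to\xi$ almost surely. Part a) then follows from Proposition \ref{p1}b). By compactness, $M(\zeta,t)=L_0+t\min_{W_0}\zeta+o(t)$ for each $\zeta$. So $p_0=L_0$, $p_j=0$ for $0<j<q$, and $p_q(\zeta)=\min_{W_0}\zeta$. Part c) follows from Proposition \ref{p1}a). \qed

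\subsection{Proof of Theorem \ref{t1}b)}

Since $m\le d+1$, only $\lambda$ needs attention. We show that all its values occur in one fixed finite-dimensional family.

\emph{Step 1: interpolation.} For $\eta\in\E$, the vector of values and gradients of $\eta$ at $d+1$ points is an analytic function near $W^{d+1}$. By (S2), the module generated by these vectors is generated by those of finitely many $\eta_1,\dots,\eta_l$. Let $\E_0$ be their span. Fix $\zeta_*\in\Omega$ and put $\E_1=\E_0+\R\zeta_*$. Analytic coefficients are bounded on $W^{d+1}$, so there is $C_1$ such that:
\begin{itemize}
\item[(I)] for any $\eta\in\E_1$ and any $d+1$ points of $W$, some $\eta'\in\E_0$ with $\|\eta'\|\le C_1\|\eta\|$ has the same values and gradients at these points.
\end{itemize}

\emph{Step 2: critical points.} Every $\eta\in\E$ is constant on the fibres of $\Phi_0=(\eta_1,\dots,\eta_l)$ in $W$. Choose definably a minimizer of $L$ in each fibre, and decompose $\Phi_0(W)$ into cells on which this choice is $C^2$. The chosen points form finitely many definable manifolds, called strata, on each of which $\Phi_0$ is an immersion. They include a minimizer of every $L+t\zeta$.

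Let $T_z$ be the tangent space at $z$ to its stratum. Call $z$ \emph{critical} for $(\zeta,t)$ if $\nabla(L+t\zeta)(z)\perp T_z$. For $i=0,1$, the space
\[
K_i(z)=\{\eta\in\E_i:\nabla\eta(z)\perp T_z\}
\]
has codimension $\dim T_z$ in $\E_i$. So the critical triples $(\zeta,t,z)$ with $\zeta\in\E_i$ and $t>0$ form a definable set of dimension $\dim\E_i+1$. By the fibre dimension formula and cell decomposition, $\E_i$ has a dense open subset $O_i$ with the following property. Each of its points lies in a ball $N$ such that, on some $N\times(0,t_0)$, the critical points form finitely many continuous, pointwise distinct, definable branches. Each branch stays in one stratum, and one of them, $z_1(\zeta,t)$, is a global minimizer throughout.

Fix such a ball $N\subset\E_1$, inside $\Omega$ and so near $\zeta_*$ that $\lambda=\lambda(\zeta_*)$ on it.

\emph{Step 3: a comparison function.} Define
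\begin{align*}
\Delta(\beta,z)&=\sup\{|\eta(\beta)-\eta(z)|:\eta\in K_0(z),\ \|\eta\|\le1\},\\
G_{\zeta,t,z}(\beta)&=|(L+t\zeta)(\beta)-(L+t\zeta)(z)|+t\Delta(\beta,z).
\end{align*}
If $z$ is critical for both $(\zeta,t)$ and $(\zeta',t)$, with $\zeta,\zeta'\in\E_1$, then $\zeta-\zeta'\in K_1(z)$. By (I),
\begin{equation}\label{G1}
G_{\zeta',t,z}\le(1+C_1\|\zeta-\zeta'\|)\,G_{\zeta,t,z}.
\end{equation}
Now let $z=z_1(\zeta,t)$, where the closed ball of radius $\epsilon$ about $\zeta$ lies in $N$. If $\eta\in K_0(z)$ and $\|\eta\|\le\epsilon$, then $z$ is critical along the whole segment from $\zeta-\eta$ to $\zeta+\eta$. By connectedness it stays on the branch $z_1$, so it minimizes $L+t(\zeta\pm\eta)$. Writing $F_{\zeta,t}=L+t\zeta-M(\zeta,t)$, we get $t|\eta(\beta)-\eta(z)|\le F_{\zeta,t}(\beta)$. Hence
\begin{equation}\label{G2}
F_{\zeta,t}\le G_{\zeta,t,z}\le(1+1/\epsilon)F_{\zeta,t}.
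\end{equation}

\emph{Step 4: a finite list.} For $\eta\in\E_0$, list the critical points of $(\eta,t)$ lexicographically whenever they are finite in number. That number is uniformly bounded. Let $V_j(\eta,C,t)$ be the integral of $\prod_ig_i^{\gamma_i}$ over $\{\beta\in\Theta:G_{\eta,t,z}\le Ct^2\}$, where $z$ is the $j$th critical point. Put $V_j=0$ if there is no such point.

Write $y=(\eta,C)$. By (S3) and (S4), over each of finitely many connected open sets, $V_j(y,u^q)$ is a polynomial in $\log u$ whose coefficients are powers of $u$ times analytic functions. Either it vanishes identically for small $u$, or it has a dominant term $h(y)u^i(\log u)^{i'}$ with $h\not\equiv0$ analytic. Remove the zeros of these $h$. We obtain a dense open set $O\subset\E_0\times(0,\infty)$ and a finite set $\Lambda\subset\mathbb Q\cup\{\infty\}$ such that, for all $j$ and $y\in O$,
\begin{equation}\label{list}
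\lim_{(y',t)\to(y,0)}\frac{\log V_j(y',t)}{\log t}\in\Lambda .
\end{equation}
The set $\Lambda$ does not depend on $\zeta_*$.

\emph{Step 5: reaching an open subset of $\E_0$.} For $\zeta\in N$, let $\Pi(\zeta)$ be the limit as $t\to0$ of the orthogonal projection of $\E_1$ onto $K_1\{z_1(\zeta,t)\}^\perp$. It exists by (S1), is definable, and has constant rank $k\le d$. Pass to a smaller ball $N$, with centre $\bar\zeta$, on which $\Pi$ is $C^1$. We claim that
\[
Z=\{\eta\in\E_0:\Pi(\zeta)(\eta-\zeta)=0\text{ for some }\zeta\in N\}
\]
has an interior point.

Let $v_1,\dots,v_k$ be an orthonormal basis of the range of $\Pi(\bar\zeta)$, and put $v_0=0$. For small $h,t>0$, use (I) to match the gradient of $\bar\zeta$ at the $k+1$ points $z_1(\bar\zeta+hv_j,t)$ by a bounded element of $\E_0$. A limit point $\eta^h$ of these elements as $t\to0$ satisfies $\Pi(\bar\zeta+hv_j)(\eta^h-\bar\zeta)=0$ for $0\le j\le k$. A limit point $\bar\eta$ of $\eta^h$ as $h\to0$ then satisfies
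\[
\Pi(\bar\zeta)(\bar\eta-\bar\zeta)=0,\qquad\{\partial_{v_j}\Pi(\bar\zeta)\}(\bar\eta-\bar\zeta)=0\quad(1\le j\le k).
\]
The functions $\Psi_i(\zeta,\eta)=\langle v_i,\Pi(\zeta)(\eta-\zeta)\rangle$ therefore vanish at $(\bar\zeta,\bar\eta)$, and there $\partial_{v_j}\Psi_i=-\delta_{ij}$. By the implicit function theorem, for every $\eta\in\E_0$ near $\bar\eta$ they have a common zero $\zeta$ near $\bar\zeta$. The vectors $\Pi(\zeta)v_i$ span the range of $\Pi(\zeta)$, so $\eta\in Z$. This proves the claim.

\emph{Step 6: conclusion.} By Baire's theorem there is $\eta\in Z\cap O_0$ such that $(\eta,C)\in O$ for arbitrarily large $C$. Let $\zeta\in N$ correspond to $\eta$, and put $z_t=z_1(\zeta,t)$. The component of $\zeta-\eta$ orthogonal to $K_1(z_t)$ tends to 0. Match its gradient at $z_t$ by (I), and add the result to $\eta$. This gives $\eta^t\in\E_0$ with $\eta^t\to\eta$ and $\zeta-\eta^t\in K_1(z_t)$.

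So $z_t$ is critical for $(\eta^t,t)$. Along a sequence $t\to0$ it is the $j$th critical point for one fixed $j$. By \eqref{G1} and \eqref{G2}, $G_{\eta^t,t,z_t}$ and $F_{\zeta,t}$ are comparable, with constants free of $t$. Proposition \ref{p1}c) gives $V_j(\eta^t,C,t)=t^{2\lambda(\zeta)+o(1)}$ for large $C$. By \eqref{list}, $2\lambda(\zeta_*)=2\lambda(\zeta)\in\Lambda$. \qed

\subsection{Proof of Theorem \ref{t2}}

a) By Section A.5, $M(\cdot,t)=L_0+tP_t+o(t^2)$ uniformly near $\zeta$, where the first two derivatives of $P_t$ are bounded there uniformly in $t\le1$. Define $\Phi(\beta)\in\E$ by $\langle\Phi(\beta),\eta\rangle=\eta(\beta)$, and put $\omega_t=\nabla P_t(\zeta)$. For small $t$ and $\eta\in\E$,
\[
F_{\zeta,t}(\beta)\ge M(\zeta+\eta,t)-t\eta(\beta)-M(\zeta,t)\ge t\langle\omega_t-\Phi(\beta),\eta\rangle-Ct\|\eta\|^2-t^2 .
\]
Take $\eta=2c\{\omega_t-\Phi(\beta)\}$ with $c$ a small constant. Then
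\[
F_{\zeta,t}(\beta)\ge ct\|\Phi(\beta)-\omega_t\|^2-t^2 .
\]
Since $\xi$ has support $\E$, the derivative of $\Phi$ has the same rank as $B$. Near each point of $W_0$ we may therefore take $r$ orthonormal components of $\Phi$ as part of a coordinate system. Such a neighbourhood contributes $O(t^{r/2})$ to $I$. Finitely many of them cover $W_0$, and the rest of $W$ contributes an exponentially small amount. Hence $2\lambda\ge r/2$.

b) By (S1) there are minimizers $\beta_t$ of $L+t\zeta$ with $\beta_t=a+O(t^\delta)$, for some $a$ and $0<\delta\le1$. Clearly $a\in W_\zeta\subset\Theta$. The gradient vanishes at $\beta_t$, so the ball of radius $t$ about it gives $I\ge ct^d$. Thus $\lambda\le d/2$.

Suppose that $A$ is nonsingular on $W_\zeta$. Then this set is finite, and $L+t\zeta$ is uniformly convex near each of its points. Away from these points, $F_{\zeta,t}\ge ct$. So $I=O(t^d)$, whence $\lambda=d/2$ and $m=1$.

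Suppose instead that $A$ is singular at some $a'\in W_\zeta$. If $A(a)$ is nonsingular, then $M=L_0+t\zeta(a)+O(t^2)$, so $F_{\zeta,t}(a')=O(t^2)$. In that case replace both $a$ and $\beta_t$ by $a'$. In either case we now have $F_{\zeta,t}(\beta_t)=O(t^2)$, $\beta_t=a+O(t^\delta)$, and $A(a)v=0$ for a unit vector $v$.

Put $\epsilon=\delta/3$, and consider the increments $sv+w$ with $|s|\le t^{1-\epsilon}$, $w\perp v$ and $|w|\le t$. On at least half of this symmetric set, the linear Taylor term of $F_{\zeta,t}$ at $\beta_t$ is nonpositive. The second-order remainder is $O\{t^2+(t^\delta+t^{1-\epsilon})t^{2-2\epsilon}\}=O(t^2)$. So $I\ge ct^{d-\epsilon}$ and $\lambda<d/2$.

c) Laplace's method gives $I\sim(2\pi)^{d/2}t^d\varphi(\beta_0)|A|^{-1/2}$, which is the assertion. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $\E$ be the closed span of the $\theta(x,\cdot)$, and let $Q_n\to Q$. The finite-dimensional projections of $\xi_n$ converge by Lyapunov's theorem. The sequence is tight, because $\{\theta(x,\cdot)\}$ is compact and the variances are bounded. The limit $\xi$ has covariance $\int v(x)\,\theta(x,\cdot)\otimes\theta(x,\cdot)\,dQ$. Its support is $\E$ when $Q$ has full support.

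a) Let $\mathcal L$ be the closed affine hull of the $L_x$. Apply Proposition \ref{p1} to $f=L+t\zeta$, with parameter $(L,\zeta)\in\mathcal L\times\E$, and call the resulting open set $\Omega'$. Its complement is covered by zero sets of countably many $h\not\equiv0$, each analytic on a product of two balls. For each $h$ choose $\zeta_h$ with $h(\cdot,\zeta_h)\not\equiv0$.

If $L_Q$ avoids the zeros of all the $h(\cdot,\zeta_h)$, then $\{\zeta:(L_Q,\zeta)\notin\Omega'\}$ is thin. By Lemma \ref{l1}, $(L_Q,\xi)\in\Omega'$ almost surely. Since $(L_{Q_n},\xi_n)$ converges in distribution to $(L_Q,\xi)$, the argument of Section A.5 gives \eqref{main}. The functions $\lambda,m,R$ at $(L_Q,\zeta)$ agree with those of Theorem \ref{t1} wherever both are defined, since they describe the same integral.

It remains to show that $\{Q:h(L_Q)=0\}$ is nowhere dense when $h\not\equiv0$ is analytic on a ball of $\mathcal L$. This set is locally closed. Suppose that it contained a neighbourhood of $Q$. For any $x_1,\dots,x_l$, the function $h$ would vanish at $L_Q+\sum_i\epsilon_i(L_{x_i}-L_Q)$ for all small $\epsilon_i\ge0$. All derivatives of $h$ at $L_Q$ would then vanish on a dense subspace, forcing $h\equiv0$. Measures of full support also form a residual set, so the stable measures are residual. For finite $\mathcal X$, the map $Q\mapsto h(L_Q)$ is analytic, and its zero set has empty interior and is therefore Lebesgue null.

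b) Here $L_{Q_n}+n^{-1/2}\xi_n\to L_Q$ in $C^3(W)$ in probability. Laplace's method applies uniformly and gives the limit in the proof of Theorem \ref{t2}c).

c) Replacing $L_{Q_n}$ by $L_Q$ changes both $S$ and $\ell_n(\hb)$ by $O(1)$. Now apply Theorem \ref{t1}. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bierstone, E. and Milman, P. D. (1988) Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES}, 67, 5--42.
\item Bochnak, J. and Siciak, J. (1971) Analytic functions in topological vector spaces. \emph{Studia Math.}, 39, 77--112.
\item Cluckers, R. and Miller, D. J. (2011) Stability under integration of sums of products of real globally subanalytic functions and their logarithms. \emph{Duke Math. J.}, 156, 311--348.
\item Comte, G., Lion, J.-M. and Rolin, J.-P. (2000) Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.}, 44, 884--888.
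\item Demirkaya, E., Feng, Y., Basu, P. and Lv, J. (2018) Large-scale model selection with misspecification. arXiv:1803.07418.
\item van den Dries, L. and Miller, C. (1996) Geometric categories and o-minimal structures. \emph{Duke Math. J.}, 84, 497--540.
\item Drton, M. and Plummer, M. (2017) A Bayesian information criterion for singular models. \emph{J. R. Statist. Soc.} B, 79, 323--380.
\item Eguchi, S. and Masuda, H. (2018) Schwarz type model comparison for LAQ models. \emph{Bernoulli}, 24, 2278--2327.
\item Frisch, J. (1967) Points de platitude d'un morphisme d'espaces analytiques complexes. \emph{Invent. Math.}, 4, 118--138.
\item Jin, D. J. (2026) Singular equilibrium and selection of narratives. arXiv:2610.11615.
\item Katsevich, A. and Katsevich, A. (2026) High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.
\item Lion, J.-M. and Rolin, J.-P. (1997) Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles. \emph{Ann. Inst. Fourier}, 47, 859--884.
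\item Lv, J. and Liu, J. S. (2014) Model selection principles in misspecified models. \emph{J. R. Statist. Soc.} B, 76, 141--167. arXiv:1005.5483.
\item Nagayasu, S. and Watanabe, S. (2020) Asymptotic behavior of free energy when optimal probability distribution is not unique. arXiv:2012.08338.
\item Rolin, J.-P., Speissegger, P. and Wilkie, A. J. (2003) Quasianalytic Denjoy--Carleman classes and o-minimality. \emph{J. Amer. Math. Soc.}, 16, 751--777.
\item Schwarz, G. (1978) Estimating the dimension of a model. \emph{Ann. Statist.}, 6, 461--464.
\item Watanabe, S. (2009) \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press.
\item Watanabe, S. (2010) Asymptotic learning curve and renormalizable condition in statistical learning theory. arXiv:1001.2957.
\item Whittlesey, E. F. (1965) Analytic functions in Banach spaces. \emph{Proc. Amer. Math. Soc.}, 16, 1077--1083.
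\item Wilkie, A. J. (2008) Some local definability theory for holomorphic functions. In \emph{Model Theory with Applications to Algebra and Analysis}, vol.~1, 197--213. Cambridge University Press.
\end{list}}

\end{document}
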